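\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\Sine}{\operatorname{Sine}_\beta}
\newcommand{\avg}{\operatorname{avg}}
\newcommand{\tl}{\tilde}

\title{Total variation edge limits of truncated circular beta ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li and Valk\'o showed that the truncated circular beta ensemble converges in distribution near the point $1$. We prove that the convergence holds in total variation, for every $\beta>0$, on a window of radius $L$ if and only if $L=o(n)$. The distance is at most $C(L/n)^{1-\eps}$, and the exponent $1$ is optimal. The same upper bound holds for the circular beta ensemble and the $\Sine$ process. We also improve the rate for the normalized characteristic polynomials from $n^{-1/2}\log^3n$ to $n^{-1+\eps}$, and prove the edge-to-bulk transition for all $\beta$. The proofs combine a block coupling of Verblunsky coefficients with the Gibbs property of the finite ensembles.
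\end{abstract}

\section{Introduction}

A local limit theorem for a random matrix usually asserts convergence in distribution on a fixed window. One can then ask how large the window may be, and whether the rescaled eigenvalues can be made \emph{equal} to the points of the limit process there. We answer both questions for the rank-one truncation of the circular beta ensemble.

\subsection{Truncated unitary matrices and their beta generalizations}

Delete the first row and column of a Haar unitary matrix of size $n+1$. By \.Zyczkowski and Sommers \cite{ZS}, the remaining matrix has eigenvalue density proportional to $\prod_{j<k}|z_j-z_k|^2$ in the unit disk. Killip and Kozhan \cite{KK} applied the same truncation to the Killip--Nenciu model \cite{KN} of the \emph{circular beta ensemble}, the law on the unit circle with density proportional to $\prod_{j<k}|z_j-z_k|^\beta$. They obtained the \emph{truncated circular beta ensemble}, with density proportional to
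\begin{equation}\label{eq:density}
\prod_{j,k=1}^n|1-z_j\bar z_k|^{\frac\beta2-1}\prod_{j<k}|z_j-z_k|^2,\qquad |z_j|<1 .
\end{equation}

Write $\cX_{n,\beta}$ and $\cY_{n,\beta}$ for the images of the size $n$ truncated and untruncated ensembles under the edge scaling $z\mapsto-ni\log z$. The first lives in the upper half plane $\HH$. The second is real, and converges in distribution to the $\Sine$ process \cite{KS}. For the points $z_j$ of \eqref{eq:density} set
\[
\cE_{n,\beta}(z)=e^{-iz/2}\prod_{j=1}^n\frac{e^{iz/n}-z_j}{1-z_j}.
\]

\begin{theorem}[Li--Valk\'o \cite{LV}]\label{thm:LV}
There is a random entire function $\cE_\beta$ such that $\cE_{n,\beta}\to\cE_\beta$ in distribution, uniformly on compacts. The processes $\cX_{n,\beta}$ converge in distribution to the zero set $\cX_\beta$ of $\cE_\beta$.
\end{theorem}

In \cite{LV} the function $\cE_\beta$ is described by a stochastic differential equation, and the convergence is realized almost surely with error $O(n^{-1/2}\log^3n)$ on compacts. This rate comes from the operator coupling of Valk\'o and Vir\'ag \cite{VV1,VV2}. Kwak \cite{Kwak} recently gave another coupling of the operators, in which the Hilbert--Schmidt distance of the inverses has exact order $n^{-1/2}$. Li, Liu and Najnudel \cite{LLN} found the unscaled (bulk) limit of \eqref{eq:density}. For every $\beta$ it is the Peres--Vir\'ag process \cite{PV}, the zero set of $f_{\rm GAF}(z)=\sum_{k\ge0}\xi_kz^k$ with i.i.d.\ standard complex Gaussian $\xi_k$. The closest total variation result that we know is due to Meckes and Meckes \cite{MM}. It concerns $\beta=2$ without truncation, and the number of points in a mesoscopic set.

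\subsection{Convergence in total variation}

Let $d_L(\cX,\cY)$ be the total variation distance between the laws of the restrictions of two point processes to the disk $\{|z|<L\}$. Our main result is the following.

\begin{theorem}\label{thm:main}
For $\beta,\eps>0$ there are $C,c>0$ such that for all $1\le L\le n$,
\begin{equation}\label{eq:upper}
d_L(\cX_{n,\beta},\cX_\beta)\le C(L/n)^{1-\eps},\qquad d_L(\cY_{n,\beta},\Sine)\le C(L/n)^{1-\eps}.
\end{equation}
If $C\sqrt n\le L\le n$, then also
\begin{equation}\label{eq:lower}
d_L(\cX_{n,\beta},\cX_\beta)\ge c(L/n)^{1+\eps}.
\end{equation}
In particular, $d_{L_n}(\cX_{n,\beta},\cX_\beta)\to0$ if and only if $L_n/n\to0$.
\end{theorem}

Thus any $o(n)$ window of the finite ensemble can be coupled to agree point by point with the limit process, with probability tending to one. Any limit theorem for a statistic of such a window passes from one process to the other, with no continuity assumption on the statistic.

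For the characteristic polynomials we double the exponent in the known rate, and allow mesoscopic arguments. For entire functions $f,g$ define the relative error
\[
\operatorname{err}_z(f,g)=\frac{|f(z)-g(z)|}{|f(z)|+|f(\bar z)|+|g(z)|+|g(\bar z)|}.
\]

\begin{theorem}\label{thm:poly}
For $\beta,\eps>0$ there is $C$ such that for all $1\le L\le n$ there is a coupling with
\[
\sup_{|z|\le L}\E\operatorname{err}_z(\cE_{n,\beta},\cE_\beta)\le C(L/n)^{1-\eps}.
\]
For fixed $R$ there are couplings under which $n^{1-\eps}\sup_{|z|\le R}|\cE_{n,\beta}(z)-\cE_\beta(z)|\to0$ in probability.
\end{theorem}

Unlike in \cite{LV}, the coupling here is chosen separately for each $n$, and we make no almost sure claim. As an application we solve Problem 3 of \cite{LV}.

\begin{corollary}\label{cor:bulk}
For every $\beta>0$, as $b\to\infty$ the process $b^{-1}\cX_\beta$ converges in distribution on $\HH$ to the zero set of $f_{\rm GAF}\big(\frac{w-i}{w+i}\big)$.
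\end{corollary}

We compare the ensembles of sizes $n$ and $2n$, and then sum over dyadic sizes. Two steps of the longer Szeg\H o recursion are matched with one step of the shorter. The main error in this matching is a rotation, which does not affect the law and can be removed. At late times we match Fourier coefficients over long blocks instead, which makes the errors summable over scales. The result is that the characteristic polynomials have nearly equal logarithmic derivatives on the \emph{boundary} of the window. We show that this forces the conditional laws inside the window to be close.

Comparing log-gases through their conditional laws goes back to work on universality \cite{BEY}. It also underlies the DLR description of $\Sine$ \cite{DHLM} and the recent work on uniqueness \cite{As,CL}. We use only the elementary finite volume formulas. The martingale structure of the recursion is taken from \cite{KS,CMN}.

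\subsection{Outline of the paper}

Section \ref{sec:opuc} recalls the models and proves estimates for a single ensemble. Section \ref{sec:gibbs} bounds the total variation distance in terms of an arbitrary coupling, and Section \ref{sec:coupling} constructs the coupling. The main results are proved in Section \ref{sec:proofs}. The Appendix discusses $\beta=2$ and lists open problems.

\section{Random orthogonal polynomials on the unit circle}\label{sec:opuc}

Constants $C,c>0$ may depend on $\beta$ and on the exponents $p,q,r,\eps$. We write $\|\cdot\|_q$ for the $L^q$ norm of a random variable, and $\avg$ for a normalized integral. We use two standard inequalities. If $q\ge2$ and $\E[Y|X]=0$, then by \cite{RX}
\begin{equation}\label{eq:mart}
\|X+Y\|_q^2\le\|X\|_q^2+(q-1)\|Y\|_q^2 .
\end{equation}
If $f$ is analytic in the disk $Q$ with center $\theta$ and radius $y/2$, then for $p>0$ subharmonicity and Cauchy's formula give
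\begin{equation}\label{eq:sub}
|f(\theta)|^p+|yf'(\theta)|^p\le C\avg_Q|f|^p .
\end{equation}

\subsection{The Szeg\H o recursion}

Let $\xi_k$, $k\in\mathbb Z$, be i.i.d.\ standard complex Gaussians. For $k\ge1$ set, as in \cite{LLN},
\[
a_k=\frac{\beta k}2,\qquad \alpha_k=\frac{\xi_k}{|\xi_k|}\sqrt{1-e^{-|\xi_k|^2/a_k}}.
\]
Then $\alpha_k$ has density $\frac{a_k}\pi(1-|\alpha|^2)^{a_k-1}$ in the unit disk, and
\begin{equation}\label{eq:gauss}
|\alpha_k|\le a_k^{-1/2}|\xi_k|,\qquad \|\alpha_k-a_k^{-1/2}\xi_k\|_q\le Ck^{-3/2},\qquad \E|\alpha_k|^2=\frac1{a_k+1}.
\end{equation}
Let $\Phi_0=\Phi_0^*=1$ and
\[
\Phi_k=z\Phi_{k-1}-\bar\alpha_k\Phi^*_{k-1},\qquad \Phi_k^*=\Phi^*_{k-1}-\alpha_kz\Phi_{k-1},
\]
so that $\Phi_k^*(z)=z^k\overline{\Phi_k(1/\bar z)}$. For $|z|\le1$ the Blaschke products $S_k=\Phi_k/\Phi_k^*$ satisfy
\[
S_k=m_{\alpha_k}(zS_{k-1}),\qquad \log\Phi_k^*=\log\Phi^*_{k-1}+\log(1-\alpha_kzS_{k-1}),\qquad m_\alpha(x)=\frac{x-\bar\alpha}{1-\alpha x}.
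\]
Let $\eta$ be independent and uniform on the unit circle.

\begin{proposition}[\cite{KK,KN}]\label{prop:models}
The zeros of $\Phi_n$ have the law \eqref{eq:density}. The zeros of $z\Phi_{n-1}-\eta\Phi_{n-1}^*$ form the size $n$ circular beta ensemble.
\end{proposition}

The polynomial $\Phi_n-\eta\Phi_n^*$ is a multiple of $z\Phi_{n-1}-\eta'\Phi^*_{n-1}$, where $\eta'=(\eta+\bar\alpha_n)/(1+\eta\alpha_n)$ is again uniform. So we can treat both ensembles together, as the zeros of
\[
P_n=\Phi_n-\kappa\eta\Phi_n^*,\qquad \kappa\in\{0,1\}.
\]
For $\Im\theta\ge0$ we also set
\begin{equation}\label{eq:xG}
x_n(\theta)=S_n(e^{i\theta})/S_n(1),\qquad G_n(\theta)=\log\Phi_n^*(e^{i\theta})-\log\Phi_n^*(1).
\end{equation}

\begin{lemma}\label{lem:step}
Let $\alpha=\alpha_k$, $|x|,|\tl x|\le1$, $0<p\le1$ and $q\ge2$. We have
\[
m_\alpha(\tl x)-m_\alpha(x)=j_\alpha\cdot(\tl x-x),\qquad j_\alpha=\frac{1-|\alpha|^2}{(1-\alpha x)(1-\alpha\tl x)},
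\]
and the following hold.
\begin{enumerate}
\item[(a)] $\E m_\alpha(x)=(1-\E|\alpha|^2)x$ and $|m_\alpha(x)-x|\le4|\alpha|$.
\item[(b)] $\E\log(1-\alpha x)=0$ and $\|\log(1-\alpha x)\|_q\le C|x|k^{-1/2}$.
\item[(c)] $\E j_\alpha=1-\E|\alpha|^2$ and $\E|j_\alpha|^p\le a_k/(a_k+p(1-p))$.
\item[(d)] For $k\ge k_0(\beta,q)$ we have $\|j_\alpha-1\|_q\le Ck^{-1/2}$, $\|j_\alpha\|_q\le1+C/k$, and
\[
\|\log(1-\alpha x)-\log(1-\alpha\tl x)\|_q\le C|x-\tl x|k^{-1/2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The expectations are computed by averaging over $\arg\alpha$. The bound in (a) follows from $|m_\alpha(x)-x|\le\min\big(2,\frac{2|\alpha|}{1-|\alpha|}\big)$. For (b) use
\[
|\log(1-\alpha x)|\le-|x|\log(1-|\alpha|)\le|x|\big(|\alpha|+|\xi_k|^2/a_k\big).
\]
In (c) we may take $\tl x=x$, by Cauchy--Schwarz. Let $(p)_m$ denote the rising factorial. The angular average of $|1-\alpha x|^{-2p}$ is $\sum_m((p)_m/m!)^2|\alpha x|^{2m}$. Since $(p+i)^2\le(p^2+i)(1+i)$, this is at most $(1-|\alpha|^2)^{-p^2}$. Hence $\E|j_\alpha|^p\le\E(1-|\alpha|^2)^{p(1-p)}$, which is the stated bound. Part (d) follows from $(1-|\alpha|)^{-1}\le2e^{|\xi_k|^2/a_k}$, \eqref{eq:gauss} and \eqref{eq:mart}.
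\end{proof}

\subsection{Estimates for a single ensemble}

\begin{lemma}\label{lem:small}
Let $|z|=e^{-y}$ with $0<y\le1$, and put $\sigma=\min(1,(ny)^{-1/2})$. Let $0\le s\le n/2$, fix $|X_s|\le1$, and set $X_k=m_{\alpha_k}(zX_{k-1})$ for $k>s$. Then for $q\ge2$ and $v>0$,
\[
\|X_n\|_q\le C\sigma,\qquad \PP(|X_n|\le v\sigma)\le Cv^2 .
\]
In particular $\|\log(|X_n|/\sigma)\|_q\le C$, and $\|1/X_n\|_r\le C/\sigma$ for $1\le r<2$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:step}(a) and \eqref{eq:mart}, $\|X_k\|_q^2\le e^{-2y}\|X_{k-1}\|_q^2+C/k$. Iterating from $k=\lfloor n/2\rfloor$ gives the first bound.

For the second, say that a random point $X$ of the closed disk has type $(A,b)$ if
\[
\E(1-|X|^2)^\lambda\le\frac A{1+b\lambda}\qquad\text{for all }\lambda>0 .
\]
Every $X$ has type $(2,0)$, and $b$ may always be decreased. We track the type through the two operations of the recursion.

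Let $\alpha=\alpha_k$, $a=a_k$ and $|x|<1$, and let $V\sim{\rm Beta}(\lambda,a+1)$. Expand the identity $1-|m_\alpha(x)|^2=(1-|\alpha|^2)(1-|x|^2)|1-\alpha x|^{-2}$ in a power series and use $\E V^m=(\lambda)_m/(a+\lambda+1)_m$. This gives
\[
\E(1-|m_\alpha(x)|^2)^\lambda=\frac a{a+\lambda}\,\E\Big(\frac{1-|x|^2}{1-V|x|^2}\Big)^\lambda\le\frac a{a+\lambda}\,\E(1-|x|^2)^{\lambda(1-V)},
\]
the last step by Bernoulli's inequality. For $|x|=1$ the left side vanishes. The variable $w=1/(1-V)$ has mean $(a+\lambda)/a$, and $w/(w+b\lambda)$ is concave in $w$. So if $X$ has type $(A,b)$ and is independent of $\alpha$, Jensen's inequality gives
\[
\E(1-|m_\alpha(X)|^2)^\lambda\le\frac a{a+\lambda}\,\E\frac{Aw}{w+b\lambda}\le\frac A{1+(b+1/a)\lambda}.
\]
That is, $m_\alpha(X)$ has type $(A,b+1/a)$.

Next suppose that $X$ has type $(A,b)$ with $A\ge2$ and $b\le1$. Put $\tau=e^{-2y}$. We claim that $zX$ has type $(A+Cy,\tau^2b)$. For $\lambda\le1$ the required bound is trivial. For $\lambda\ge1$ and $T\in[0,1]$ we have
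\[
(1-\tau T)^\lambda\le(1-T)^{\tau^2\lambda}+2y\lambda(1-\tau/2)^{\lambda-1}.
\]
For $T\le1/2$ this holds because $-T^{-2}\log(1-T)$ decreases on $(0,1/2]$, and for $T>1/2$ it follows from the mean value theorem. The last term is at most $Cy/(1+\lambda)$, which proves the claim.

Apply these two facts to the last $m=\lceil\min(n/2,1/y)\rceil$ steps, capping $b$ at $1$. As $my\le2$, the point $X_n$ has type $(C,b)$ with $b\ge e^{-8}\min(1,m/a_n)\ge c\sigma^2$. Hence $\PP(|X_n|^2\le1/\lambda)\le C/(\sigma^2\lambda)$ for $\lambda\ge2$, and the second bound follows.
\end{proof}

\begin{lemma}\label{lem:apriori}
Let $f(\theta)=P_n(e^{i\theta})$ and $y=\Im\theta$, with $0<|y|\le1/2$. For $q\ge2$ and $0<p<1$,
\begin{gather}
\big\|\log|f(\theta)|-\E\log|f(\theta)|\big\|_q\le C\log(1/|y|),\label{eq:ap1}\\
\Big\|y\Big(\frac{f'}f(\theta)-in\mathbf 1_{y<0}\Big)\Big\|_{3/2}\le C\log(1/|y|),\qquad \E\Big|\frac{f'}f(\theta)\Big|^p\le Cn.\label{eq:ap2}
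\end{gather}
Moreover, whenever $\Im\theta\ge0$,
\begin{equation}\label{eq:ap3}
\E|G_n'(\theta)|^p\le Cn,\qquad \E|G_n(\theta)|^p\le Cn|\theta|^p.
\end{equation}
\end{lemma}

\begin{proof}
For $0<y\le1$, Lemmas \ref{lem:step}(b) and \ref{lem:small} and \eqref{eq:mart} give
\[
\|\log\Phi_n^*(e^{i\theta})\|_q^2\le C\sum_k k^{-1}\min(1,1/(ky))\le C\log(2/y).
\]
By \eqref{eq:sub}, the factor $\Phi^*_n(e^{i\theta})$ therefore obeys \eqref{eq:ap1} and the first bound in \eqref{eq:ap2}. For $y>0$ the other factor of $f$ is $S-\kappa\eta$, where $S=S_n(e^{i\theta})$.

If $\kappa=0$, Lemma \ref{lem:small} controls $\log|S|$. With \eqref{eq:sub} it also gives $\|yS'/S\|_{3/2}\le\|yS'\|_{12}\|1/S\|_{12/7}\le C$. If $\kappa=1$, then $\log|S-\eta|$ has bounded moments because $\eta$ is uniform, and the Schwarz--Pick lemma gives
\begin{equation}\label{eq:pick}
2y|S'|\le1-|S|^2\le2|S-\eta|.
\end{equation}
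The case $y<0$ follows from the reflection formulas
\begin{equation}\label{eq:reflect}
f(\theta)=e^{in\theta}\overline{\Phi_n^*(e^{i\bar\theta})}\quad(\kappa=0),\qquad f(\theta)=-\eta e^{in\theta}\overline{f(\bar\theta)}\quad(\kappa=1).
\end{equation}

For the remaining bounds, write $f'/f$, $G_n'$ and $G_n$ as sums over the $n$ zeros, and use the subadditivity of $|\cdot|^p$. The law of the zeros is rotation invariant, and $\sup_{w\in\mathbb C}\int_0^{2\pi}|1-we^{it}|^{-p}dt<\infty$. For $G_n$ use also that $|\log u-\log v|\le3|u-v|(|u|^{-1}+|v|^{-1})$ in the right half plane.
\end{proof}

The next lemma is a quantitative version of the bulk limit of \cite{LLN}, valid up to the edge. It is needed only for \eqref{eq:lower} and Corollary \ref{cor:bulk}.

\begin{lemma}\label{lem:gaf}
Let $|z|=e^{-y}$ with $1/n\le y\le1$, and let $T_n(z)=-a_n^{-1/2}\sum_{j\ge0}\bar\xi_{n-j}z^j$. Then $\|S_n(z)-T_n(z)\|_3\le C(ny)^{-3/2}$, and
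\begin{equation}\label{eq:meanlog}
\E\log|S_n(z)|=\E\log|\xi_0|-\tfrac12\log\big(a_n(1-e^{-2y})\big)+O\big((ny)^{-1}\big).
\end{equation}
\end{lemma}

\begin{proof}
Put $\sigma=(ny)^{-1/2}$ and $s=\lfloor n/2\rfloor$. The two recursions give
\[
S_n-T_n=z^{n-s}Y+\sum_{k=s+1}^nz^{n-k}r_k,\qquad \|Y\|_3\le C,
\]
where, with $x=zS_{k-1}$,
\[
r_k=\big(a_n^{-1/2}\bar\xi_k-\bar\alpha_k\big)-|\alpha_k|^2x+\frac{(1-|\alpha_k|^2)\alpha_kx^2}{1-\alpha_kx}.
\]
By Lemma \ref{lem:small}, the conditional mean of $r_k$ given the past has $L^3$ norm at most $C\sigma/n$. Also
\[
\|r_k\|_3\le C\big(n^{-3/2}(1+n-k)+\sigma/n+\sigma^2n^{-1/2}\big).
\]
Sum the conditional means by the triangle inequality and the centered parts by \eqref{eq:mart}. Since $n^{-1/2}\le\sigma$, the total is at most $C\sigma^3$.

The Gaussian $T_n(z)$ has variance $1/(a_n(1-e^{-2y}))$, which is of order $\sigma^2$. Now \eqref{eq:meanlog} follows from $|\log|u|-\log|v||\le|u-v|(|u|^{-1}+|v|^{-1})$, H\"older's inequality and Lemma \ref{lem:small}.
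\end{proof}

\section{Comparison of conditional distributions}\label{sec:gibbs}

Fix $\kappa$. Let $P$ and $\tl P$ be polynomials on a common probability space whose zero sets are distributed as those of $P_n$ and $P_{2n}$. Let $\cX,\tl\cX$ be the edge scaled zero sets, and define
\begin{equation}\label{eq:U}
U(\theta)=\frac{d}{d\theta}\log\frac{\tl P(e^{i\theta/2})}{P(e^{i\theta})}.
\end{equation}
Let $\Gamma$ be the circle $|\theta|=\delta$, and write $\|f\|_{r,\Gamma}=(\avg_\Gamma|f|^r)^{1/r}$.

\begin{proposition}\label{prop:gibbs}
Let $1<r<2$ and $\Upsilon=\delta\|U\|_{r,\Gamma}$. If $\delta\le\delta_0(r)$, then
\[
d_{n\delta}(\cX,\tl\cX)\le C\log(1/\delta)\big(\delta+\|\Upsilon\|_r\big).
\]
\end{proposition}

\begin{proof}
Write the zeros as $e^{ih\theta_j}$ with $|\Re\theta_j|\le\pi/h$, where $h=1$ for $P$ and $h=1/2$ for $\tl P$. In both cases the edge scaled points are $n\theta_j$. Almost surely no $\theta_j$ lies on $\Gamma$. Let $Z,\tl Z$ be the configurations inside $\Gamma$, viewed as counting measures, and let $O,\tl O$ be those outside.

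\smallskip\noindent\emph{Step 1: the conditional densities.}
Set
\[
s_h(u)=\tfrac2h\sin\tfrac{hu}2,\qquad \psi_h(u)=\log(s_h(u)/u),\qquad \psi=\psi_{1/2}-\psi_1 .
\]
The functions $\psi_h$ are even and analytic near $0$, real on the real axis, and vanish at $0$. For $\kappa=0$, a change of variables in \eqref{eq:density} shows that the $\theta_j$ have density proportional to
\[
e^{-(h+n\beta/2)\sum_j\Im\theta_j}\prod_{j<k}|s_h(\theta_j-\theta_k)|^2\prod_{j,k}|s_h(\theta_j-\bar\theta_k)|^{\frac\beta2-1}.
\]
For $\kappa=1$ the same formula holds for real $\theta_j$, with the factors $j=k$ omitted.

Let $\pi$ be the law of $Z$ given $O$, and $\tl\pi$ the law of $\tl Z$ given $\tl O$. The numbers of inside points are determined by $O$ and $\tl O$. When they are equal, $d\tl\pi/d\pi$ is proportional to $e^W$, where
\[
W(w)=\tfrac12\sum_j\Im w_j+\langle w,H\rangle+\tfrac12\langle w,\Psi_w\rangle .
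\]
Here, for a signed measure $\nu$,
\[
\langle\nu,\varphi\rangle=\Re\int\big(2\varphi(v)+(\beta-2)\varphi(\bar v)\big)\nu(dv),\qquad \Psi_\nu(\theta)=\int\psi(\theta-v)\nu(dv),
\]
and
\[
H(\theta)=\log\frac{\prod_{o\in\tl O}s_{1/2}(\theta-o)}{\prod_{o\in O}s_1(\theta-o)}
\]
is analytic on the closed disk. The form $\langle\nu,\Psi_\mu\rangle$ is symmetric. So, with $\nu=w-Z$,
\begin{equation}\label{eq:W}
W(w)-W(Z)=\tfrac12\int\Im v\,\nu(dv)+\langle\nu,H+\Psi_Z\rangle+\tfrac12\langle\nu,\Psi_\nu\rangle .
\end{equation}

Given everything so far, draw independent samples $Z^\circ\sim\pi$ and $\tl Z^\circ\sim\tl\pi$. When the numbers of points agree, conditionally we have
\begin{align}
d_{\rm TV}(\pi,\tl\pi)\le d_{\rm TV}(\pi\otimes\tl\pi,\tl\pi\otimes\pi)&=\E\big(1-e^{W(Z^\circ)-W(\tl Z^\circ)}\big)_+\notag\\
&\le\E\min\big(1,|W(Z^\circ)-W(\tl Z^\circ)|\big).\label{eq:swap}
\end{align}

\smallskip\noindent\emph{Step 2: a boundary norm.}
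Let $r'=r/(r-1)$. For a signed measure $\nu$ of total mass zero, finitely supported inside $\Gamma$, put
\[
u_\nu(\theta)=\int\log|\theta-v|\,\nu(dv),\qquad [\nu]=\|u_\nu\|_{r',\Gamma}.
\]
On $\Gamma$ we have $u_\nu=-\Re\sum_{k\ge1}\nu(v^k)/(k\theta^k)$. Hence $u_\nu$ has average zero. For $\varphi$ analytic on the closed disk it also follows that $\nu(\varphi)=-2\avg_\Gamma(\theta\varphi'u_\nu)$, so
\begin{equation}\label{eq:dual}
|\nu(\varphi)|\le2\delta\|\varphi'\|_{r,\Gamma}[\nu].
\end{equation}
Reflecting $\nu$ in the real axis preserves $[\nu]$. Thus \eqref{eq:W} and \eqref{eq:dual} give
\begin{equation}\label{eq:Wbound}
|W(w)-W(Z)|\le C\big(\delta[\nu]+\delta\|(H+\Psi_Z)'\|_{r,\Gamma}[\nu]+\delta^2[\nu]^2\big),
\end{equation}
where for the last term we used $|\Psi_\nu'|\le C\delta[\nu]$.

\smallskip\noindent\emph{Step 3: the resampled configurations.}
Let $\nu=Z^\circ-Z$, and let $P^\circ$ be a polynomial with zeros given by $Z^\circ$ and $O$. These zeros have the same law as those of $P$. On $\Gamma$,
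\[
\log\Big|\frac{P^\circ(e^{i\theta})}{P(e^{i\theta})}\Big|=u_\nu(\theta)+\Re\int\psi_1(\theta-v)\nu(dv)+{\rm const}.
\]
By \eqref{eq:dual}, the middle term has oscillation at most $C\delta^2[\nu]$ on $\Gamma$. For small $\delta$ it follows that $[\nu]$ is at most twice the $\|\cdot\|_{r',\Gamma}$ norm of the left side minus its average. This quantity depends only on the zeros, so \eqref{eq:ap1} applies to both polynomials, and their expectations cancel. The same argument works for $\tl Z^\circ-\tl Z$. We get
\begin{equation}\label{eq:N}
\|N\|_{r'}\le C\log(1/\delta),\qquad N:=1+[Z^\circ-Z]+[\tl Z^\circ-\tl Z].
\end{equation}

\smallskip\noindent\emph{Step 4: the outside configurations.}
Let $\mu=\tl Z-Z$. We have $U=U_++U_-$, where
\[
U_-(\theta)=\int\frac{\mu(dv)}{\theta-v},\qquad U_+(\theta)=(H+\Psi_Z)'(\theta)+\int\psi_{1/2}'(\theta-v)\mu(dv).
\]
The function $U_+$ is analytic inside $\Gamma$, while $U_-$ is analytic outside and vanishes at infinity. By M.~Riesz's projection theorem, $\delta\|U_\pm\|_{r,\Gamma}\le C\Upsilon$.

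The total mass of $\mu$ is the integer $\frac1{2\pi i}\oint_\Gamma U$, whose modulus is at most $\Upsilon$. So on $\{\Upsilon<1\}$ the numbers of inside points agree. In that case $u_\mu$ is the real part of a primitive of $U_-$ with average zero, whence $[\mu]\le C\Upsilon$. Applying \eqref{eq:dual} to the integral in $U_+$ now gives $\delta\|(H+\Psi_Z)'\|_{r,\Gamma}\le C\Upsilon$.

On $\{\Upsilon<1\}$ we may therefore use \eqref{eq:Wbound} for $w=Z^\circ$ and for $w=\tl Z^\circ$, with $[\nu]\le CN$ in both cases. The laws of $Z$ and $\tl Z$ are the averages of $\pi$ and $\tl\pi$. So \eqref{eq:swap} yields
\[
d_{n\delta}(\cX,\tl\cX)\le\PP(\Upsilon\ge1)+C\,\E\big(\delta N+\Upsilon N+\delta^2N^2\big).
\]
H\"older's inequality and \eqref{eq:N} complete the proof.
\end{proof}

\section{Coupling the ensembles of sizes $n$ and $2n$}\label{sec:coupling}

Let $(\tl x_t,\tl G_t)$ denote a copy of $\theta\mapsto(x_{2t}(\theta/2),G_{2t}(\theta/2))$, see \eqref{eq:xG}. With the same independent $\eta$ in both formulas, we may take
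\begin{equation}\label{eq:PP}
P(e^{i\theta})=e^{G_n}(x_n-\kappa\eta),\qquad \tl P(e^{i\theta/2})=e^{\tl G_n}(\tl x_n-\kappa\eta),\qquad \Im\theta\ge0 .
\end{equation}
Define $U$ by \eqref{eq:U}, and put $\Delta_t=\tl x_t-x_t$ and $\Delta_t^*=\tl G_t-G_t$.

\begin{proposition}\label{prop:coupling}
Let $0<\eps<1/10$ and $p=1-\eps$. There are $\delta_0,c,C>0$ such that for $1/n\le\delta\le\delta_0$ there is a coupling with
\begin{align}
\E|\Delta_n(\theta)|^p+\E|\Delta^*_n(\theta)|^p&\le C\delta^{1-3\eps}, &&|\theta|\le2\delta,\ \Im\theta\ge0,\label{eq:c1}\\
\E|yU(\theta)|^p&\le C\delta^{1-3\eps}|y|^c, &&|\theta|=\delta,\ y=\Im\theta\ne0.\label{eq:c2}
\end{align}
\end{proposition}

The factor $|y|^c$ makes the error integrable where $\Gamma$ meets the real axis. This is what allows all windows of size $o(n)$.

In this section $|\theta|\le2\delta$ and $y=\Im\theta\ge0$, unless stated otherwise. We take $\delta_0$ small and set
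\[
t_0=\lceil\delta^{-\eps}\rceil,\qquad K=\lceil\delta^{-20}\rceil .
\]
Divide $[0,n]$ into blocks $[t,t+B]$ with integer endpoints, which we call \emph{nodes}. A block is \emph{short} if $B=1$. If $n\le3K$, all blocks are short. Otherwise we use short blocks in $[0,K]\cup[n-K,n]$, and cut $[K,n-K]$ into \emph{long} blocks with $t^{1/10}\le B\le3t^{1/10}$.

\subsection{The coupling in a single block}

For a block $[t,t+B]$ and $|x|\le1$, let $w_0=x$ and $w_j=m_{\alpha_{t+j}}(e^{i\theta}w_{j-1})$. Define
\[
M(\theta,x)=w_B,\qquad \Lambda(\theta,x)=\sum_{j=1}^B\log(1-\alpha_{t+j}e^{i\theta}w_{j-1}).
\]
Define $\tl M,\tl\Lambda$ in the same way from $2B$ coefficients $\tl\alpha_{2t+j}$, with $\theta/2$ in place of $\theta$. These coefficients are built from i.i.d.\ Gaussians $\tl\xi_k$. Consider
\[
F(\theta)=\sum_{j=1}^B\xi_{t+j}e^{ij\theta},\qquad \tl F(\theta)=\frac1{\sqrt2}\sum_{j=1}^{2B}\tl\xi_{2t+j}e^{ij\theta/2},\qquad \theta_m=\frac{2\pi m}B .
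\]
The values $\tl F(\theta_m)$, $-B<m\le B$, are i.i.d.\ complex Gaussians of variance $B$. We \emph{define} the $\xi_{t+j}$ by requiring $F(\theta_m)=\tl F(\theta_m)$ for $-B/2<m\le B/2$. They are then i.i.d.\ standard complex Gaussians, and different blocks are independent. For a short block this means $\xi_{t+1}=(\tl\xi_{2t+1}+\tl\xi_{2t+2})/\sqrt2$.

For every complex $|\theta|\le1$ we have
\begin{equation}\label{eq:fourier}
\|F(\theta)-\tl F(\theta)\|_q\le C|e^{iB\theta}-1| .
\end{equation}
Indeed, by Fourier inversion $F-\tl F=B^{-1}(e^{iB\theta}-1)\sum_{-B<m\le B}b_m\tl F(\theta_m)$, where
\[
b_m=\frac{\mathbf 1_{-B/2<m\le B/2}}{1-e^{-i(\theta-\theta_m)}}-\frac1{2(1-e^{-i(\theta-\theta_m)/2})}.
\]
The $b_m$ are uniformly bounded, since the two poles at $\theta=\theta_m$ cancel. This proves \eqref{eq:fourier}.

We measure the error of the block after removing a rotation. Let $u=M(0,1)/\tl M(0,1)$, which has modulus one, and set
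\[
D=u\tl M(\theta,x)-M(\theta,x),\qquad D^*=\tl\Lambda(\theta,x)-\tl\Lambda(0,1)-\Lambda(\theta,x)+\Lambda(0,1).
\]

\begin{lemma}\label{lem:block}
Let $t\ge t_0$. Put $\rho=\delta+|x-1|/t$ for a short block and $\rho=B^{-1/2}$ for a long block. Then
\[
\|D\|_q+\|D^*\|_q\le C(B/t)^{1/2}\rho,\qquad |\E D|\le C(B/t)\rho,\qquad \E D^*=0 .
\]
\end{lemma}

\begin{proof}
The last claim follows from Lemma \ref{lem:step}(b). Let $\omega$ be the sum of the moduli of all $3B$ coefficients in the block. Then $\|\omega\|_q\le CBt^{-1/2}\le Ct^{-2/5}$ for all $q$. So the event $\{\omega>1/4\}$ contributes $O(t^{-A})$ to each estimate, for any $A$. This is $O(\delta/t)$, because $t\ge\delta^{-\eps}$. We may thus make all Taylor expansions on $\{\omega\le1/4\}$.

\emph{Long blocks.} Use $m_\alpha(w)=w+\alpha w^2-\bar\alpha+O(|\alpha|^2)$ and \eqref{eq:gauss}. Up to errors of $L^q$ norm $O(B^2/t)$,
\[
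M=e^{iB\theta}\Big(x+a_t^{-1/2}\big(x^2F(\theta)-\overline{F(\bar\theta)}\big)\Big),\qquad \Lambda=-a_t^{-1/2}xF(\theta).
\]
The same formulas hold for $\tl M,\tl\Lambda$ with $\tl F$. Apply \eqref{eq:fourier} at $\theta$ and at $\bar\theta$. Since $B^2/t\le Ct^{-1/2}$, we get $\|\tl M-M\|_q+\|\tl\Lambda-\Lambda\|_q\le Ct^{-1/2}$.

For $|w|=1$ we have $m_\alpha(w)=we^{-2i\Im\log(1-\alpha w)}$. Hence $u=e^{i\phi}$ with $\phi=2\Im(\tl\Lambda(0,1)-\Lambda(0,1))$. Here $\E\phi=0$, and $\|\phi\|_q\le CB^2/t$ because $F(0)=\tl F(0)$. The norm bounds follow. Finally,
\[
\E D=\E(\tl M-M)+e^{iB\theta}x\,\E(u-1)+\E\big[(u-1)(\tl M-e^{iB\theta}x)\big].
\]
By Lemma \ref{lem:step}(a), both $\E M$ and $\E\tl M$ equal $e^{iB\theta}x(1-B/a_t)+O(B^2/t^2)$. The other two terms are $O(B^4/t^2)$ and $O(B^3t^{-3/2})$. Thus $|\E D|\le C/t$, which suffices.

\emph{Short blocks.} Write $\alpha$ for the coefficient of $M$, and $\alpha',\alpha''$ for those of $\tl M$. The map $m_{\alpha''}\circ m_{\alpha'}$ is $m_{\hat\alpha}$ followed by a rotation, where
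\[
\hat\alpha=\frac{\alpha'+\alpha''}{1+\alpha''\bar\alpha'} .
\]
By \eqref{eq:gauss} and the choice of $\xi_{t+1}$, we have $\|\hat\alpha-\alpha\|_q\le Ct^{-3/2}$. At $\theta=0$,
\[
D=\frac{m_\alpha(1)}{m_{\hat\alpha}(1)}m_{\hat\alpha}(x)-m_\alpha(x),\qquad D^*=\log\frac{1-\hat\alpha x}{1-\hat\alpha}-\log\frac{1-\alpha x}{1-\alpha}.
\]
These are smooth functions that vanish when $\hat\alpha=\alpha$ and when $x=1$. So each is a deterministic real-linear function of $\hat\alpha-\alpha$, with coefficients $O(|x-1|)$, plus a remainder $O(|x-1|\,|\hat\alpha-\alpha|\,\omega)$.

The changes of $D$ and $D^*$ between $0$ and $\theta$ are smooth, and vanish when $\theta=0$ and when $\alpha=\alpha'=\alpha''=0$. So each is a deterministic real-linear function of $(\alpha,\alpha',\alpha'')$, with coefficients $O(|\theta|)$, plus $O(|\theta|\omega^2)$.

Changing the signs of all the Gaussians preserves $\omega$ and negates the linear terms. These terms therefore have mean zero on $\{\omega\le1/4\}$. We obtain the bound $C(|x-1|t^{-3/2}+\delta t^{-1/2})$ for the norms and $C(|x-1|t^{-2}+\delta t^{-1})$ for the mean, as required.
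\end{proof}

\subsection{Propagation of the error}

Starting from $x_0=1$ and $G_0=0$, we now construct the processes at the nodes by
\begin{equation}\label{eq:chain}
x_{t+B}=\frac{M(\theta,x_t)}{M(0,1)},\qquad G_{t+B}=G_t+\Lambda(\theta,x_t)-\Lambda(0,1),
\end{equation}
and likewise for $\tl x,\tl G$. These have the laws prescribed by \eqref{eq:xG}, as functions of $\theta$. To see this, note that $m_\alpha(vx)=v\,m_{v\alpha}(x)$ for $|v|=1$. Thus \eqref{eq:xG} obeys \eqref{eq:chain} with the coefficients of each block multiplied by $v=S_t(1)$, and this does not change their conditional law.

Write $\E_s$ and $\|\cdot\|_{q,s}$ for the expectation and norm conditional on the blocks before the node $s$. By the same argument, $x_t(\theta)$ has the conditional law of $X_t(\theta)/X_t(0)$, where $X_k(\theta)=m_{\alpha_k}(e^{i\theta}X_{k-1}(\theta))$ and $X_s=x_s$. In particular Lemma \ref{lem:small} applies to $|x_n|$ conditionally. Moreover,
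\[
|X_k(\theta)-X_k(0)|\le|j_{\alpha_k}|\big(|X_{k-1}(\theta)-X_{k-1}(0)|+|\theta|\big).
\]
So Lemma \ref{lem:step}(c),(d) gives, for nodes $t_0\le s\le t\le3s$,
\begin{equation}\label{eq:x-1}
\E|x_s-1|\le2s\delta,\qquad \|x_t-1\|_{q,s}\le C(|x_s-1|+s\delta).
\end{equation}
These statements also hold for $\tl x$. Put $\rho_s=\delta+|\tl x_s-1|/s$, so that $\E\rho_s\le3\delta$.

\begin{lemma}\label{lem:scale}
Let $t_0\le s\le t\le3s$ be nodes, and let $q\ge2$. Define
\[
V_y=\frac1s\Big(\rho_s^2\sum_{[a,b]\ {\rm short}}e^{-2y(t-b)}+\sum_{[a,b]\ {\rm long}}e^{-2y(t-b)}\Big),
\]
with sums over the blocks in $[s,t]$. Then $\Delta_t=\cJ\Delta_s+R_t$, where
\[
\|\cJ\|_{q,s}\le Ce^{-y(t-s)},\qquad \|R_t\|_{q,s}^2\le CV_y .
\]
If $t\ge2s$, then $\E_s|\cJ|^p\le\gamma$ for a constant $\gamma=\gamma(\beta,p)<1$. Finally,
\[
\|\Delta_t^*-\Delta_s^*\|_{2,s}^2\le C(|\Delta_s|^2+V_0).
\]
\end{lemma}

\begin{proof}
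In a block $[a,a+B]$ we have
\[
\Delta_{a+B}=M(0,1)^{-1}(J\Delta_a+D),
\]
with $D$ evaluated at $\tl x_a$. Here $J$ is $e^{iB\theta}$ times a product of $B$ factors $j_{\alpha_k}$, each with arguments determined before step $k$. Lemma \ref{lem:step} and \eqref{eq:mart} give
\[
|\E_aJ|\le e^{-By},\qquad \|J-\E_aJ\|_{q,a}\le Ce^{-By}(B/s)^{1/2}.
\]
Let $\cJ$ be the product of the factors $J/M(0,1)$ over the blocks. The two bounds on $\cJ$ follow from Lemma \ref{lem:step}(c),(d), with $\gamma=(1+p(1-p)/\beta)^{-1}$.

The remainder satisfies $R_s=0$ and $|R_{a+B}|=|JR_a+D|$. Let $\bar\rho=\rho_s$ for a short block and $\bar\rho=B^{-1/2}$ for a long one. By \eqref{eq:x-1}, the quantity $\rho$ of Lemma \ref{lem:block} has $\|\rho\|_{q,s}\le C\bar\rho$. Split $JR_a+D$ into its conditional mean and a centered part. With $N_a=\|R_a\|_{q,s}$, inequality \eqref{eq:mart} gives
\begin{align*}
N_{a+B}^2&\le\big(e^{-By}N_a+C\tfrac Bs\bar\rho\big)^2+C\tfrac Bs\big(e^{-2By}N_a^2+\bar\rho^2\big)\\
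&\le e^{-2By}\big(1+C\tfrac Bs\big)N_a^2+C\tfrac Bs\bar\rho^2 .
\end{align*}
The product of the factors $1+CB/s$ is bounded, so $N_t^2\le CV_y$.

The increment of $\Delta^*$ in the block is $\Lambda(\theta,\tl x_a)-\Lambda(\theta,x_a)+D^*$. It is conditionally centered. By Lemmas \ref{lem:step}(d) and \ref{lem:block}, its second moment under $\E_s$ is at most $C(B/s)(\E_s|\Delta_a|^2+\bar\rho^2)$. We have just shown that $\E_s|\Delta_a|^2\le C(|\Delta_s|^2+V_0)$. Summing over the blocks proves the last claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:coupling}]
Choose decreasing nodes, starting from $n$, so that each lies between one third and one half of the previous one. Stop at the first node that is at most $3t_0$; it is at least $t_0$. We call these nodes \emph{scales}. Since $n\ge1/\delta$, there are at least two.

\smallskip\noindent\emph{Step 1: summing over scales.}
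Between consecutive scales $s<t$ there are at most $3\min(s,K)$ short blocks and at most $2s\max(s,K)^{-1/10}$ long ones. Since $K^{-1/10}\le\delta^2$, we get $V_0\le C\rho_s^2\min(1,K/s)^{1/10}$. Fix $0<c_1\le\eps/20$ with $3^{c_1}\gamma<1$. Then
\[
\E V_0^{p/2}\le C\delta^p(K/s)^{c_1}\le C\delta^{p-\eps}s^{-c_1}.
\]
By Lemma \ref{lem:scale} and subadditivity,
\[
\E|\Delta_t|^p\le\gamma\,\E|\Delta_s|^p+C\delta^{p-\eps}s^{-c_1}.
\]
At the smallest scale, \eqref{eq:x-1} gives $\E|\Delta_s|^p\le C(t_0\delta)^p\le C\delta^{p-\eps}$. Induction, followed by the last bound of Lemma \ref{lem:scale} and a geometric sum, shows that for every scale $s$
\begin{equation}\label{eq:scales}
\E|\Delta_s|^p+\E|\Delta_n^*-\Delta_s^*|^p\le C\delta^{p-2\eps}s^{-c_1}.
\end{equation}
At the smallest scale we also have $\E|\Delta_s^*|^p\le Ct_0\delta^p$, by \eqref{eq:ap3}. As $p-2\eps=1-3\eps$, this proves \eqref{eq:c1}.

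\smallskip\noindent\emph{Step 2: the derivative of $\Delta_n^*$.}
Let $|\theta|=\delta$ and $y>0$, and let $Q$ be the disk of radius $y/2$ around $\theta$. Take the largest scale $s\le6y^{-\eps}$. Either $s=n$ or $s\ge2y^{-\eps}$. Apply \eqref{eq:sub} and \eqref{eq:scales} to $\Delta_n^*-\Delta_s^*$, and \eqref{eq:ap3} to $\Delta_s^*$. Using $y\le\delta$, we obtain
\begin{equation}\label{eq:Gder}
\E|y(\Delta_n^*)'(\theta)|^p\le C\delta^{p-2\eps}y^{\eps c_1}+Cy^{p-\eps}\le C\delta^{1-3\eps}y^{\eps c_1}.
\end{equation}

\smallskip\noindent\emph{Step 3: the remaining part of $U$.}
By \eqref{eq:PP}, $U=(\Delta_n^*)'+U_1$, where
\[
U_1=\frac{(x_n-\kappa\eta)\Delta_n'-\Delta_nx_n'}{(x_n-\kappa\eta)(\tl x_n-\kappa\eta)} .
\]
Put $\ell=\min(n,1/y)$ and $\sigma^2=\ell/n$. We claim that
\begin{equation}\label{eq:U1}
\E|yU_1|^p\le C\delta^{1-3\eps}\ell^{-c_1}.
\end{equation}
If $\kappa=1$, then \eqref{eq:pick} gives $|yU_1|\le(|y\Delta_n'|+|\Delta_n|)/|\tl x_n-\eta|$. Averaging over $\eta$ and using \eqref{eq:sub} and \eqref{eq:scales} with $s=n$ proves \eqref{eq:U1}.

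If $\kappa=0$, apply Lemma \ref{lem:scale} with $t=n$ and the scale $s\in[n/3,n/2]$. Here $\rho_s\le7\delta$. Long blocks exist only if $n>3K$. They end before $n-K$ and have length at least $(n/3)^{1/10}$. So, with the second term present only if $n>3K$,
\[
V_y\le\frac Cn\Big(\delta^2\min(\ell,K)+e^{-2yK}\big(1+\ell n^{-1/10}\big)\Big)\le C\sigma^2\delta^2\min(1,K/\ell)^{1/10}.
\]
The last step uses $e^{-2yK}/\ell\le1/\max(\ell,K)$ and $n\ge\max(\ell,K)$ in that case. Also $e^{-y(n-s)}\le C\sigma$. Heights in $Q$ are comparable to $y$, so at every point of $Q$
\[
\|\Delta_n\|_{q,s}\le C\sigma\big(|\Delta_s|+\delta\min(1,K/\ell)^{1/20}\big),\qquad \|x_n\|_{q,s}\le C\sigma .
\]
By Lemma \ref{lem:small}, $\|1/x_n\|_{1+p,s}+\|1/\tl x_n\|_{1+p,s}\le C/\sigma$. By \eqref{eq:sub},
\[
|yU_1(\theta)|^p\le C\,\frac{\avg_Q|\Delta_n|^p\ \avg_Q|x_n|^p}{|x_n(\theta)|^p\,|\tl x_n(\theta)|^p}.
\]
Apply the conditional H\"older inequality with $q=4/\eps$, for which $2p/q+2p/(1+p)\le1$. The powers of $\sigma$ cancel, leaving
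\[
\E|yU_1|^p\le C\avg_Q\E|\Delta_s|^p+C\delta^p(K/\ell)^{c_1}.
\]
With \eqref{eq:scales} this gives \eqref{eq:U1}.

\smallskip\noindent\emph{Step 4: conclusion.}
If $y\ge n^{-6}$, then $\ell\ge y^{-1/6}$, and \eqref{eq:c2} follows from \eqref{eq:Gder} and \eqref{eq:U1}. If $0<y<n^{-6}$, then \eqref{eq:ap2} gives $\E|yU|^p\le Cny^{1/2}\le C\delta y^{1/6}$. For $y<0$, by \eqref{eq:reflect}, $\overline{U(\theta)}$ equals $(\Delta_n^*)'(\bar\theta)$ if $\kappa=0$ and $U(\bar\theta)$ if $\kappa=1$. Both have been bounded.
\end{proof}

\section{Edge limits in total variation}\label{sec:proofs}

\subsection{Upper bounds}

\begin{proof}[Proof of \eqref{eq:upper}]
Put $\delta=L/n$. We may assume that $\eps<1/10$ and that $\delta$ is small. Use the coupling of Proposition \ref{prop:coupling}, and let $c$ be the exponent in \eqref{eq:c2}. By \eqref{eq:ap2},
\[
\|yU(\theta)\|_{3/2}\le C\log(1/|y|),
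\]
since the terms $in\mathbf 1_{y<0}$ of the two polynomials cancel.

Set $r=1+\min(\eps,c/5)$, and write $r=\lambda p+\frac32(1-\lambda)$. Then $\lambda\ge1-4\eps$. Interpolating between the last bound and \eqref{eq:c2} gives
\[
\E|yU(\theta)|^r\le C\delta^{\lambda(1-3\eps)}|y|^{c\lambda/2}.
\]
Since $r-c\lambda/2<1$,
\[
\E\Upsilon^r\le C\delta^{\lambda(1-3\eps)}\avg_\Gamma(\delta/|y|)^{r-c\lambda/2}\le C\delta^{\lambda(1-3\eps)} .
\]
Thus $\|\Upsilon\|_r\le C\delta^{1-8\eps}$, and Proposition \ref{prop:gibbs} yields
\[
d_L(\cX_{n,\beta},\cX_{2n,\beta})+d_L(\cY_{n,\beta},\cY_{2n,\beta})\le C(L/n)^{1-9\eps}.
\]
Apply this to the sizes $2^jn$ and sum over $j\ge0$. The laws of the restrictions to $\{|z|<L\}$ form a Cauchy sequence in total variation. By Theorem \ref{thm:LV} and \cite{KS}, their limits are the laws of the restrictions of $\cX_\beta$ and $\Sine$. Since $\eps$ is arbitrary, \eqref{eq:upper} follows.
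\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
We may again assume that $L/n$ is small. For $\Im z\ge0$ write $x^{(n)}=x_n(z/n)$ and $G^{(n)}=G_n(z/n)$. Then
\[
\cE_{n,\beta}(z)=e^{-iz/2}x^{(n)}e^{G^{(n)}},\qquad \overline{\cE_{n,\beta}(\bar z)}=e^{-iz/2}e^{G^{(n)}} .
\]
We have $|x^{(n)}|\le1$, $\operatorname{err}\le1$, and $|e^u-e^v|\le|u-v|\max(|e^u|,|e^v|)$. So at both $z$ and $\bar z$,
\[
\operatorname{err}(\cE_{n,\beta},\cE_{N,\beta})\le|x^{(n)}-x^{(N)}|^p+|G^{(n)}-G^{(N)}|^p .
\]
Glue together the couplings of Proposition \ref{prop:coupling} for the sizes $2^jn$, with $\delta=L/(2^jn)$. By \eqref{eq:c1} and subadditivity, the right side has expectation at most $C(L/n)^{1-3\eps}$ for all $N=2^jn$ and $|z|\le L$.

By Theorem \ref{thm:LV} the pairs $(\cE_{n,\beta},\cE_{2^jn,\beta})$ are tight, and a subsequential limit couples $\cE_{n,\beta}$ with $\cE_\beta$. The function $\cE_{n,\beta}$ cannot vanish at both $z$ and $\bar z$. Hence $\operatorname{err}_z$ is bounded and almost surely continuous at the limit pair, and the estimate passes to the limit.

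For the last statement take $L=R+1$. By the mean value property,
\[
\sup_{|z|\le R}|\cE_{n,\beta}-\cE_\beta|\le C\sup_{|z|\le L}\big(|\cE_{n,\beta}|+|\cE_\beta|\big)\int_{|z|\le L}\operatorname{err}_z(\cE_{n,\beta},\cE_\beta)\,d^2z .
\]
The supremum on the right is tight, and the integral has mean $O(n^{-1+\eps/2})$.
\end{proof}

\subsection{The lower bound and the edge-to-bulk transition}

\begin{proof}[Proof of \eqref{eq:lower}]
Assume $\eps<1$. Let $C_0\sqrt n\le L\le n$ and $\delta=\min(L/n,\delta_1)$. We will first choose $\delta_1$ small and then $C_0$ large. Note that $n\delta^2\ge C_0^2\delta_1^2$.

Take a smooth $\chi\ge0$ supported in $(-1/2,1/2)$ and equal to $1$ on $[-1/4,1/4]$. Put $\varphi(\theta)=\chi(\Re\theta/\delta)\chi(\Im\theta/\delta)$. For $h\in\{1,h_0\}$, with $1/h_0=\lceil\delta^{-4}\rceil$, let
\[
Y_h=\sum_{w\in\cX_{n/h,\beta}}\varphi(w/n)=\frac1{2\pi}\int\nabla^2\varphi(\theta)\,\log|\Phi_{n/h}(e^{ih\theta})|\,d^2\theta .
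\]
This statistic depends only on the window of radius $n\delta$. By \eqref{eq:ap1}, $\|Y_h-\E Y_h\|_q\le C\log(1/\delta)$.

The mean $g_h(y)=\E\log|\Phi_{n/h}(e^{ih\theta})|$ depends only on $y=\Im\theta$. Recall that $\E\log\Phi_k^*=0$ in the disk. For $y<0$, \eqref{eq:reflect} therefore gives $g_h(y)=n|y|$. For $\delta/4\le y\le\delta/2$, \eqref{eq:meanlog} gives
\[
g_h(y)=\E\log|\xi_0|-\tfrac12\log(\beta ny)+\tfrac12hy+O\big(\delta^2+(n\delta)^{-1}\big).
\]
Integrate first over $\Re\theta$, and use $\int_0^\infty v\chi''(v)dv=1$. We find
\[
\E Y_1-\E Y_{h_0}=\frac{(1-h_0)\delta}{4\pi}\int\chi+O\big(\delta^2+(n\delta)^{-1}\big).
\]
For suitable $\delta_1$ and $C_0$, this lies between $c\delta$ and $C\delta$. A maximal coupling and H\"older's inequality then give
\[
c\delta\le C\log(1/\delta)\,d_{n\delta}(\cX_{n,\beta},\cX_{n/h_0,\beta})^{1-1/q}.
\]
For large $q$ it follows that this distance is at least $c\delta^{1+\eps}$. On the other hand, \eqref{eq:upper} gives $d_{n\delta}(\cX_{n/h_0,\beta},\cX_\beta)\le C(h_0\delta)^{1/2}\le C\delta^{5/2}$, which is negligible for small $\delta_1$. Since $d_L$ increases with $L$ and $\delta\ge\delta_1L/n$, we obtain \eqref{eq:lower}.

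The last assertion of Theorem \ref{thm:main} follows from the two bounds and the same monotonicity.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:bulk}]
Take $n=\lceil b^2\rceil$. By \eqref{eq:upper} with $L=Rb$, for arbitrary fixed $R$, it suffices to find the limit of $b^{-1}\cX_{n,\beta}$. On compact subsets of $\HH$ this is the zero set of
\[
f_b(w)=(\beta b/2)^{1/2}S_n(e^{ibw/n}).
\]
By Lemma \ref{lem:gaf} and \eqref{eq:sub}, $f_b$ differs from a centered Gaussian analytic function by $O(1/b)$ in probability, uniformly on compacts. The covariance of that function is
\[
\frac{b/n}{1-e^{ib(w-\bar v)/n}}\longrightarrow\frac i{w-\bar v},
\]
locally uniformly. The limit is the covariance of $\frac{\sqrt2}{w+i}f_{\rm GAF}\big(\frac{w-i}{w+i}\big)$. So $f_b$ converges in distribution to this function, and Hurwitz's theorem finishes the proof.
\end{proof}

\section{Appendix}

\subsection{Fixed windows for $\beta=2$}

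For $\beta=2$ the exponent in the first bound of \eqref{eq:upper} is also optimal on a fixed window. Both $\cX_{n,2}$ and $\cX_2$ are determinantal with Hermitian kernels, see \cite{ZS,ABKN} or the appendix of \cite{LV}. At height $y$ the intensity of $\cX_{n,2}$ is
\[
\frac1{\pi n^2}\sum_{k=1}^nke^{-2ky/n}=\frac1\pi\int_0^1te^{-2ty}dt+\frac{e^{-2y}}{2\pi n}+O(n^{-2}),
\]
and the first term on the right is the intensity of $\cX_2$. The number of points in a fixed disk is a sum of independent Bernoulli variables \cite{HKPV}, so all its moments are bounded in $n$. H\"older's inequality, used as above, gives $d_L(\cX_{n,2},\cX_2)\ge cn^{-1-\eps}$ for fixed $L$ and large $n$.

\subsection{Open problems}

\noindent\textbf{Problem 1.} We have not removed the $\eps$ from Theorem \ref{thm:main}, and for $\beta\ne2$ we have no lower bound when $L\ll\sqrt n$. Is $d_L(\cX_{n,\beta},\cX_\beta)$ of order $L/n$ throughout $1\le L\le n$?

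\medskip\noindent\textbf{Problem 2.} Our lower bound uses the standard scaling factor $n$. With $n+1/2$ instead, the $1/n$ term in the intensity above disappears. Does the distance then become $O((L/n)^2)$? One can ask the same about $d_L(\cY_{n,\beta},\Sine)$; see \cite{FS} for corrections of order $n^{-2}$ at special values of $\beta$.

\medskip\noindent\textbf{Problem 3.} Does Theorem \ref{thm:main} extend to the multiplicative perturbations and the other ensembles of \cite{LV}? For the perturbations the product of the moduli of the eigenvalues is fixed, so the conditional laws in Section \ref{sec:gibbs} become singular.

\begin{thebibliography}{99}
\bibitem{ABKN} G.~Akemann, Z.~Burda, M.~Kieburg, T.~Nagao. Universal microscopic correlation functions for products of truncated unitary matrices. \emph{J. Phys. A} 47 (2014).
\bibitem{As} T.~Assiotis. Uniqueness for DLR equations of $\mathsf{Sine}_\beta$. arXiv:2609.06832.
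\bibitem{BEY} P.~Bourgade, L.~Erd\H os, H.-T.~Yau. Universality of general $\beta$-ensembles. \emph{Duke Math. J.} 163 (2014).
\bibitem{CL} S.~Chabredier, T.~Lebl\'e. DLR variational principle for the one-dimensional log-gas and another proof of existence of Sine-beta. arXiv:2611.19271.
\bibitem{CMN} R.~Chhaibi, T.~Madaule, J.~Najnudel. On the maximum of the C$\beta$E field. \emph{Duke Math. J.} 167 (2018).
\bibitem{DHLM} D.~Dereudre, A.~Hardy, T.~Lebl\'e, M.~Ma\"ida. DLR equations and rigidity for the Sine-beta process. \emph{Comm. Pure Appl. Math.} 74 (2021).
\bibitem{FS} P.~J.~Forrester, B.-J.~Shen. Finite size corrections in the bulk for circular $\beta$ ensembles. Preprint, 2025.
\bibitem{HKPV} J.~B.~Hough, M.~Krishnapur, Y.~Peres, B.~Vir\'ag. \emph{Zeros of Gaussian analytic functions and determinantal point processes.} AMS, 2009.
\bibitem{KK} R.~Killip, R.~Kozhan. Matrix models and eigenvalue statistics for truncations of classical ensembles of random unitary matrices. \emph{Comm. Math. Phys.} 349 (2017).
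\bibitem{KN} R.~Killip, I.~Nenciu. Matrix models for circular ensembles. \emph{Int. Math. Res. Not.} (2004).
\bibitem{KS} R.~Killip, M.~Stoiciu. Eigenvalue statistics for CMV matrices: from Poisson to clock via random matrix ensembles. \emph{Duke Math. J.} 146 (2009).
\bibitem{Kwak} H.-G.~Kwak. Operator limits of random matrices: edge universality and sharp approximations. arXiv:2610.35808.
\bibitem{LLN} Y.~Li, M.~Liu, J.~Najnudel. Bulk limits of the truncated circular beta ensembles. arXiv:2610.27753.
\bibitem{LV} Y.~Li, B.~Valk\'o. Edge limits of truncated circular beta ensembles. arXiv:2310.14995.
\bibitem{MM} E.~Meckes, M.~Meckes. Self-similarity in the circular unitary ensemble. \emph{Discrete Analysis} (2016).
\bibitem{PV} Y.~Peres, B.~Vir\'ag. Zeros of the i.i.d.\ Gaussian power series: a conformally invariant determinantal process. \emph{Acta Math.} 194 (2005).
\bibitem{RX} \'E.~Ricard, Q.~Xu. A noncommutative martingale convexity inequality. \emph{Ann. Probab.} 44 (2016).
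\bibitem{VV1} B.~Valk\'o, B.~Vir\'ag. Operator limit of the circular beta ensemble. \emph{Ann. Probab.} 48 (2020).
\bibitem{VV2} B.~Valk\'o, B.~Vir\'ag. The many faces of the stochastic zeta function. \emph{Geom. Funct. Anal.} 32 (2022).
\bibitem{ZS} K.~\.Zyczkowski, H.-J.~Sommers. Truncations of random unitary matrices. \emph{J. Phys. A} 33 (2000).
\end{thebibliography}

\end{document}
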